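\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\remark}{\medskip\noindent\underline{\textbf{Remark:}} }

\begin{document}

\title{Third-order and exact optimality in sequential\\ anomaly detection under sampling constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
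The identification of a known number of anomalous sources among $M$ homogeneous data sources is considered, in discrete time and under a sampling budget. An explicit policy is shown to be third-order optimal: the difference between its expected stopping time and the minimax value vanishes with the error probability. This holds for any number of anomalies when the likelihood ratio is bounded below and $M$ exceeds an explicit bound. It also holds for one anomaly and every $M\ge3$ in symmetric problems, such as a Gaussian mean shift. For arbitrary distributions whose log-likelihood ratio has a second moment, the limiting difference is exponentially small in $M$. The constant term of the optimal expected time, which contains the cost of locating the anomalies, is determined. Moreover, for one anomaly and an atomless likelihood ratio that is bounded below, it is shown under the same conditions on $M$ that sampling the currently most suspicious source is \emph{exactly} optimal at every sufficiently small error level. The proofs rest on a notion of convexity, defined through ladder heights, that is preserved by the search.
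\end{abstract}

\section{Introduction}

A receiver that scans frequency bands for a transmitter, or an inspector who checks components for a fault, can examine only a few candidates at a time. Part of the effort then goes into \emph{finding} the anomalous sources and the rest into \emph{confirming} them. As the error probability $\alpha$ goes to $0$, confirmation takes a time of order $|\log\alpha|$. The cost of finding stays bounded, but it grows with the number of sources, and at practical error levels it can be the larger of the two.

Most of the theory describes only confirmation. It starts with the sequential design of experiments of Chernoff \cite{Chernoff} and Bessler \cite{Bessler}. Cohen and Zhao \cite{CZ} proposed choosing the sources by the ranks of their log-likelihood ratios. Tsopelakos and Fellouris \cite{TF} introduced a constraint on the average number of observations per time instance and characterized the optimal expected time under it, and in \cite{TF2} they treated rank-based rules in that framework. These are first-order results, so they do not separate an efficient search from a wasteful one. Stronger optimality is posed as an open problem in both \cite{TF} and \cite{TF2}, and the optimal policy for general distributions is listed as open in \cite{LC}.

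Finer results are available for related problems. Without sampling control, Lorden \cite{Lorden77} constructed multi-hypothesis tests whose weighted expected sample size is within $o(1)$ of the minimum, a property now called third-order optimality. Liu and Song \cite{LS} give a second-order analysis of multiple testing under full sampling. With sampling control, Keener \cite{Keener} gives sufficient conditions for second-order efficiency, and Lalley and Lorden \cite{LL} analyze an associated control problem. As noted in \cite{TF2}, the latter analysis applies to anomaly detection only with one anomaly and one observation per time instance.

For one anomaly, the natural rule is to \emph{follow the leader}, that is, to sample the source that is currently most likely to be anomalous. It was studied for Brownian observations in \cite{Zig,KY} and in discrete time in \cite{Dragalin}. Ernst, Rogers and Zhou \cite{ERZ} showed that it is not optimal for every prior in the Brownian problem. When the horizon is fixed in advance, it is optimal for symmetric distributions \cite{Castanon} and for Brownian observations \cite{DET}.

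We work in the discrete-time model of \cite{TF}, with homogeneous sources, a known number $\ell$ of anomalies, and a sampling budget $K$ with $K\le1$ or $K<\ell$. Our first main result (Theorem \ref{th:third}) is the third-order optimality of an explicit policy. It holds under either of two conditions, (S) and (B), stated in Section \ref{sec:notation}. For a non-arithmetic log-likelihood ratio it gives the minimax expected time as
\[
\frac1K\left\{\frac{\ell}{I}\left(\log\frac{\ell\zeta}{\alpha}+\chi\right)+\Sigma\right\}+o(1).
\]
Here $I$ is a Kullback--Leibler divergence, $\zeta$ and $\chi$ are the usual overshoot constants, and $\Sigma$ is the optimal cost of the search, the expectation of a simple functional of $M$ independent random walks. Without (S) or (B), the limiting loss of the policy is still exponentially small in $M$.

Our second main result (Theorem \ref{th:exact}) involves no approximation. For one anomaly and a broad class of continuous models, every Bayes policy follows the leader at every time instance, once the cost of an error is large enough. Consequently, at all small error levels, no other sampling rule can reduce the minimax expected time by any amount.

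The treatment of the overshoot through a one-sided test is due to Lorden \cite{Lorden77}. The main new tool is Lemma \ref{lem:key}, which shows that the search preserves a certain cone of functions and so produces lower bounds for all policies. It has three antecedents. Feldman \cite{Feldman} and Rodman \cite{Rodman} proved that the myopic rule is optimal for a bandit with one good arm, which corresponds to $\ell=1$ and one particular function in the cone. Running a source until it falls below its starting value is the basic step of index arguments \cite{Gittins}. The use of fluctuation theory in optimal stopping goes back at least to \cite{DLT}.

Section \ref{sec:form} states the problem and Section \ref{sec:pol} defines the policies. Sections \ref{sec:third} and \ref{sec:exact} contain the two main results, Section \ref{sec:ex} gives examples, and Section \ref{sec:con} concludes. Supporting lemmas are in Appendix \ref{app:A}, and the longer proofs are in Appendices \ref{app:B}--\ref{app:D}.

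We write $[M]:=\{1,\dots,M\}$. For a vector $z$ with positive coordinates, $|z|$ is their sum, $z_{(1)}\ge z_{(2)}\ge\cdots$ are their ordered values, $z_A$ is the restriction to a set $A$, $z_{-i}$ omits coordinate $i$, and $z^A:=\prod_{i\in A}z_i$. The symbol $\one$ denotes an indicator or the vector of ones. A function $f$ on $(0,\infty)$ is \emph{$c$-log-Lipschitz} if $|f(t)-f(s)|\le c|\log(t/s)|$. The constant $C$ may change from line to line.

\section{Problem formulation}\label{sec:form}

There are $M$ independent sources. The $n$th time that source $i$ is sampled, it returns $X_i(n)$. These observations are iid, with density $f_1$ if the source is anomalous and $f_0$ if it is regular. Set
\[
L_i(n):=\log\frac{f_1}{f_0}(X_i(n)),\qquad S_i(n):=\sum_{k=1}^nL_i(k).
\]
For a generic source we write $L$ and $S(n)$, and we use $\Pro^0,\Exp^0$ and $\Pro^1,\Exp^1$ under $f_0$ and $f_1$. Throughout, we assume
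\[
\Exp^0L^2+\Exp^1L^2<\infty,\qquad I:=\Exp^1L>0,\qquad J:=-\Exp^0L>0 .
\]
Let $\mathbb G$ be the smallest closed subgroup of $\mathbb R$ that contains $L$ almost surely. Thus $L$ is non-arithmetic when $\mathbb G=\mathbb R$.

Exactly $\ell$ sources are anomalous, where $0<\ell<M$. We set $m:=M-\ell$ and let $\cP$ be the family of subsets of $[M]$ of size $\ell$. For any $A\subseteq[M]$, $\Pro_A$ is the law under which $A$ is the set of anomalous sources.

At each time instance a policy samples a set of sources, possibly empty. It stops at a finite time $T$ and declares a set $\Delta\in\cP$. Its choices may depend on past observations and on an independent randomization. Let $N_i(n)$ be the number of observations from source $i$ up to time $n$, and $N:=\sum_iN_i(T)$. Following \cite{TF}, $\cC(\alpha,K)$ is the class of policies with
\[
\Pro_A(\Delta\ne A)\le\alpha,\qquad \Exp_AN\le K\,\Exp_AT\qquad\text{for all }A\in\cP .
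\]
Since $\ell$ is known, false alarms and missed detections occur together, and one error level suffices. A policy tailored to one set $A$ can skip the search under $\Pro_A$, so we measure performance in the worst case:
\[
\cJ(\alpha,K):=\inf_{\cC(\alpha,K)}\ \max_{A\in\cP}\ \Exp_AT .
\]

We also consider a Bayesian problem. Given $z\in(0,\infty)^M$, the anomalous set $\bA$ is random, with
\[
\Pro(\bA=A)=z^A/e(z),\qquad e(z):=\sum_{A\in\cP}z^A .
\]
For $\ell=1$ this is an arbitrary prior with full support. We call $z$ \emph{admissible} if $\log z_i\in\mathbb G$ for every $i$. The uniform prior $z=\one$ is always admissible, and so is every $z$ when $L$ is non-arithmetic. For $\lambda>0$, the risk of a policy and the Bayes risk are
\[
\cR_\lambda(z):=\Exp N+\lambda\,\Pro(\Delta\ne\bA),\qquad \cB_\lambda(z):=\inf\cR_\lambda(z).
\]
In this infimum we may assume that exactly one observation is taken per time instance. The two problems are linked by
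\begin{equation}\label{link}
K\,\cJ(\alpha,K)\ge\cB_\lambda(\one)-\lambda\alpha\qquad\text{for all }\lambda>0 .
\end{equation}

\section{A family of policies}\label{sec:pol}

\subsection{Likelihood ratio statistics}

Set $Z_i(n):=z_i\exp\{S_i(N_i(n))\}$. The posterior at time $n$ has the same form as the prior, with $Z(n)$ in place of $z$. We say that the pair $(t,i)$ \emph{ranks above} $(s,j)$ if $t>s$, or if $t=s$ and $i<j$. The sources are ranked by the pairs $(Z_i(n),i)$, and $D_n$ is the set of the $\ell$ highest.

\subsection{A one-sided testing problem}

Confirming a single source leads to the function
\[
v(r):=\inf_\nu\ \Exp^1\big[\nu+re^{-S(\nu)}\big],\qquad r>0,
\]
where $\nu\ge0$ ranges over finite stopping times. The next lemma is essentially due to Lorden \cite{Lorden77}. For non-arithmetic $L$, let $O_x$ be the overshoot of $S$ over the level $x$, and set $\chi:=\lim_{x\to\infty}\Exp^1O_x$ and $\zeta:=\lim_{x\to\infty}\Exp^1e^{-O_x}$.

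\begin{lemma}\label{lem:v}
There is an $r_*\in[1/I,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $v$ is concave, nondecreasing and $r_*$-log-Lipschitz, and
\[
v(r)=\min\{r,\ 1+\Exp^1v(re^{-L})\}.
\]
The first term attains the minimum if and only if $r\le r_*$.
\item[(ii)] There is a nondecreasing, $r_*$-log-Lipschitz function $\bar v$ such that $\bar v(re^x)=\bar v(r)+x/I$ for $x\in\mathbb G$. The difference $h:=v-\bar v$ is bounded below and tends to $0$ as $r\to\infty$.
\item[(iii)] If $L$ is non-arithmetic, then $r_*=1/(I\zeta)$ and $\bar v(r)=\{\log(I\zeta r)+\chi+1\}/I$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
As an infimum of nondecreasing affine functions, $v$ is concave and nondecreasing. The recursion is standard, as is the optimality of stopping when $re^{-S(n)}$ first enters $\{r:v(r)=r\}$ \cite{CRS}. We have $v(r)=r$ for $r\le1$ and $v(r)=O(\log r)$ as $r\to\infty$, so this set is an interval $(0,r_*]$. Using at $r'>r$ the rule that is optimal at $r$ gives $v(r')\le v(r)+r_*(r'/r-1)$, which implies the log-Lipschitz bound. For $x=\log(r/r_*)>0$, Wald's identity gives
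\[
v(r)=(x+\Exp^1O_x)/I+r_*\Exp^1e^{-O_x}.
\]
The renewal theorem \cite{Gut} now yields (ii), and hence $r_*\ge1/I$. When $\mathbb G=s\mathbb Z$, one takes $\bar v(r):=\lim_n\{v(re^{ns})-ns/I\}$, and the convergence is locally uniform by the log-Lipschitz bound. Finally, any other threshold gives an upper bound on $v$. So in the non-arithmetic case $r_*$ minimizes $t\mapsto t\zeta-(\log t)/I$, which proves (iii).
\end{IEEEproof}

\subsection{Sampling, stopping and decision rules}

Fix $\lambda>0$. A source $i\in D_n$ is \emph{unconfirmed} at time $n$ if
\[
Z_i(n)<\frac{\lambda}{r_*}\sum_{j\notin D_n}Z_j(n).
\]
The \emph{ordering policy} stops when no source is unconfirmed, that is, at
\begin{equation}\label{stop}
T=\inf\Big\{n\ge0:\ \log Z_{(\ell)}(n)-\log\sum_{j>\ell}Z_{(j)}(n)\ge\log(\lambda/r_*)\Big\},
\end{equation}
and declares $\Delta=D_T$. Until then, its \emph{serial} version samples the source of rank $\ell$, and its \emph{parallel} version samples all unconfirmed sources. For $\ell=1$ both follow the leader.

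The serial sampling rule appears in \cite{CZ}. The stopping rule differs from the gap rule used in \cite{CZ,TF} in that it compares $Z_{(\ell)}$ with the sum of the lower statistics, not with their maximum.

\section{Third-order asymptotic optimality}\label{sec:third}

\subsection{Notation}\label{sec:notation}

Fix $z$ and $A$. Under $\Pro_A$, for $i\in A$ and $j\notin A$, set
\begin{align*}
Y_i&:=z_i\min_{n\ge0}e^{S_i(n)},\\
\tau_{ji}&:=\min\{n\ge0:\ (z_je^{S_j(n)},j)\text{ ranks below }(Y_i,i)\},\\
\tau_j&:=\max_{i\in A}\tau_{ji},\qquad \omega\equiv\omega^A(z):=\big(z_je^{S_j(\tau_j)}\big)_{j\notin A}.
\end{align*}
Thus each regular source is run until it falls below the lowest value ever taken by an anomalous source, and $\omega$ records where it ends. The definitions apply to any number of sources and any subset $A$, with $\omega^\emptyset(z):=z$.

Let $\nu_-:=\min\{n\ge1:S(n)<0\}$ and $\mu:=\Exp^0\nu_-\in[1,\infty)$. Our first condition describes a symmetric problem with one anomaly.
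\begin{itemize}
\item[(S)] $\ell=1$, $M\ge3$, $L$ is non-arithmetic, and the law of $L$ under $f_1$ is that of $-L$ under $f_0$.
\end{itemize}
We set
\[
\theta:=1\ \text{ if (S) holds},\qquad \theta:=\frac1{\ell\,r_*(J+1/\mu)}\ \text{ otherwise}.
\]
The second condition allows any $\ell$ and requires no symmetry.
\begin{itemize}
\item[(B)] There is a $b\in(0,1)$ such that $f_1\ge bf_0$ and $1+(m-1)b>1/\theta$.
\end{itemize}
Each condition implies $m\theta\ge1$. Since $r_*\ge 1/I$, this in turn implies
\begin{equation}\label{regime}
\ell J<mI .
\end{equation}
When $m\theta\ge1$, we define, for $w\in(0,\infty)^m$,
\[
\log\rho(w):=\max\Big\{\sum_jp_j\log\frac{w_j}{p_j}:\ \sum_jp_j=1,\ 0\le p_j\le\theta\Big\}.
\]
The function $\log\rho$ is symmetric, and it is nondecreasing and $\theta$-log-Lipschitz in each coordinate. By Jensen's inequality,
\begin{equation}\label{rho}
m\prod_jw_j^{1/m}\le\rho(w)\le|w|,\qquad \rho(w)=|w|\ \text{ if }\max_jw_j\le\theta|w| .
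\end{equation}
Finally, with $\omega=\omega^{\bA}(z)$, set
\[
\cU_\lambda(z):=\Exp\Big[\sum_{j\notin\bA}\tau_j+\sum_{i\in\bA}\bar v\big(\lambda|\omega|/z_i\big)\Big],
\]
and let $\underline\cU_\lambda(z)$ be the same expression with $\rho(\omega)$ in place of $|\omega|$.

\subsection{A universal asymptotic lower bound}

\begin{theorem}\label{th:lower}
If $m\theta\ge1$ and $z$ is admissible, then $\cB_\lambda(z)\ge\underline\cU_\lambda(z)-o(1)$ as $\lambda\to\infty$.
\end{theorem}

\begin{IEEEproof}
Appendix \ref{app:B}. A competing policy may confirm some sources before it has found the others, and may adapt the remaining search to reduce their overshoots. For this reason the proof uses a separate subharmonic function for each set of sources already found.
\end{IEEEproof}

\subsection{The performance of the ordering policy}

\begin{theorem}\label{th:upper}
If $z$ is admissible, both versions of the ordering policy satisfy $\cR_\lambda(z)\le\cU_\lambda(z)+o(1)$ and $\Pro(\Delta\ne\bA)=O(1/\lambda)$. The parallel version also satisfies $\Exp T\le(1+o(1))(\log\lambda)/I$.
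\end{theorem}

\begin{IEEEproof}
Appendix \ref{app:C}.
\end{IEEEproof}

By Lemma \ref{lem:v}(ii), the two bounds differ by at most
\[
\eta(z):=\ell\,r_*\,\Exp\log\frac{|\omega|}{\rho(\omega)} .
\]
For $b\in(0,1)$, let $\cG_b:=\{z:z_{(M)}\ge b\,z_{(\ell+1)}\}$. This set contains $\one$.

\begin{proposition}\label{pr:eta}
\begin{enumerate}
\item[(i)] Under (S), $\eta(z)=0$ for every $z$.
\item[(ii)] If $f_1\ge bf_0$, sampling a source with one of the $\ell$ largest statistics keeps $Z$ in $\cG_b$. Under (B), $\eta(z)=0$ for every $z\in\cG_b$.
\item[(iii)] For any fixed $f_0,f_1,\ell$, the quantity $\eta(\one)$ decays exponentially as $M\to\infty$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Part (i) follows from \eqref{rho}.

(ii) After such an observation, every coordinate is at least $b$ times the previous value of $Z_{(\ell+1)}$, and $Z_{(\ell+1)}$ has not increased. By Lemma \ref{lem:path}, $\omega$ is the eventual vector of the $m$ lowest statistics under serial sampling without stopping. Hence $\min_j\omega_j\ge b\max_j\omega_j$, so that $\max_j\omega_j\le|\omega|/(1+(m-1)b)\le\theta|\omega|$.

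(iii) Let $Y:=\min_{i\in A}Y_i$ and $u_j:=\log(Y/\omega_j)\ge0$. Given the anomalous walks, the $u_j$ are independent, and their means are at most $c:=\Exp^0L^2/J$ by Lorden's inequality \cite{Lorden70}. So each is at most $2c$ with probability at least $1/2$. By \eqref{rho}, $\log(|\omega|/\rho(\omega))$ is at most $m^{-1}\sum_ju_j$, and it vanishes if at least $e^{2c}/\theta$ of the $u_j$ are at most $2c$. Therefore $\eta(\one)$ is at most $\ell r_*c$ times the probability that a binomial$(m-1,1/2)$ variable is below $e^{2c}/\theta$.
\end{IEEEproof}

In cases (i) and (ii), the ordering policy therefore attains the Bayes risk up to $o(1)$ for every admissible $z$ that they cover.

\subsection{The optimal expected time}

Let $K\le1$ or $K<\ell$. We define the policy $\delta_\lambda$ as follows. Label the sources at random and run the ordering policy with $z=\one$, serially if $K\le1$ and in parallel otherwise. Its error probability $\alpha_\lambda$ and its expected number of observations $n_\lambda$ are then the same under every $\Pro_A$. Add an independent idle period whose mean is chosen to make $\Exp_AT=n_\lambda/K$.

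\begin{theorem}\label{th:third}
Let $K\le1$ or $K<\ell$, and suppose $m\theta\ge1$.
\begin{enumerate}
\item[(i)] For large $\lambda$, the policy $\delta_\lambda$ is well defined and belongs to $\cC(\alpha_\lambda,K)$, and
\[
\limsup_{\lambda\to\infty}\Big\{\max_{A\in\cP}\Exp_AT-\cJ(\alpha_\lambda,K)\Big\}\le\frac{\eta(\one)}K .
\]
The right-hand side is $0$ under (S) or (B). In general it is exponentially small in $M$.
\item[(ii)] If (S) or (B) holds and $L$ is non-arithmetic, then, as $\alpha\to0$,
\begin{equation}\label{expansion}
K\,\cJ(\alpha,K)=\frac\ell I\Big(\log\frac{\ell\zeta}\alpha+\chi\Big)+\Sigma+o(1),
\end{equation}
where, with $z=\one$,
\[
\Sigma:=\Exp\Big[\sum_{j\notin\bA}\tau_j+\frac\ell I\log\sum_{j\notin\bA}e^{S_j(\tau_j)}\Big].
\]
This value is attained within $\cC(\alpha,K)$, up to $o(1)$, by $\delta_\lambda$ with a threshold in \eqref{stop} equal to $\log(\ell\zeta/\alpha)+o(1)$.
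\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(i) Theorems \ref{th:lower} and \ref{th:upper} give $n_\lambda=(\ell/I)\log\lambda+O(1)$. Before the idle period is added, the expected time is $n_\lambda$ in the serial case and at most $(1+o(1))n_\lambda/\ell$ in the parallel case. So the required mean is nonnegative for large $\lambda$. By \eqref{link},
\[
n_\lambda-K\cJ(\alpha_\lambda,K)\le n_\lambda+\lambda\alpha_\lambda-\cB_\lambda(\one)\le\eta(\one)+o(1).
\]

(ii) Now $\eta(\one)=0$, and Lemma \ref{lem:v}(iii) gives
\begin{equation}\label{bayes}
n_\lambda+\lambda\alpha_\lambda=\cB_\lambda(\one)+o(1)=\frac\ell I\{\log(I\zeta\lambda)+\chi+1\}+\Sigma+o(1).
\end{equation}
Taking $\lambda=\ell/(I\alpha)$ in \eqref{link} proves the lower bound in \eqref{expansion}. For every $s>0$ we have $n_\lambda+s\lambda\alpha_\lambda\ge\cB_{s\lambda}(\one)$, so \eqref{bayes} implies $(s-1)\lambda\alpha_\lambda\ge(\ell/I)\log s-o(1)$. Letting $s\to1$ from both sides gives $\lambda\alpha_\lambda\to\ell/I$. We can therefore choose $\lambda=(1+o(1))\ell/(I\alpha)$ with $\alpha_\lambda\le\alpha$, and \eqref{bayes} gives the upper bound.
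\end{IEEEproof}

\section{Exact optimality}\label{sec:exact}

In this section $\ell=1$, and a \emph{leader} is a source with the largest statistic. The Bayesian problem is a Markov decision problem with state $Z(n)$, finitely many actions and nonnegative costs. Hence a Bayes policy exists, and every Bayes policy almost surely uses only actions that attain the minimum in the dynamic programming equation \cite{BS}. We call such actions \emph{optimal}.

\begin{theorem}\label{th:exact}
Let $\ell=1$ and suppose that $L$ has no atoms. Assume either that (S) holds and $b\in(0,1)$ is arbitrary, or that (B) holds. There is a $\lambda_0$ such that the following statements hold for all $\lambda\ge\lambda_0$.
\begin{enumerate}
\item[(i)] At no state in $\cG_b$ is it optimal to sample a source that is not a leader.
\item[(ii)] If $f_1\ge bf_0$ and the prior belongs to $\cG_b$, then every Bayes policy almost surely samples a leader at every time instance until it stops.
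\end{enumerate}
Moreover, under (S) and for any fixed prior, the probability that a Bayes policy ever samples a source that is not a leader tends to $0$ as $\lambda\to\infty$.
\end{theorem}

\begin{IEEEproof}
Appendix \ref{app:D}.
\end{IEEEproof}

\remark An approximation with error $o(1)$ does not by itself identify the optimal action, because the advantage of the leader vanishes near a tie. The proof treats near ties through the concavity of the Bayes risk and a relabeling of the two sources involved.

\begin{corollary}\label{co:exact}
Let $\ell=1$ and $K\le1$. Suppose that $L$ has no atoms and is bounded below, and that (S) or (B) holds. Then, for all sufficiently small $\alpha$, the value $\cJ(\alpha,K)$ is unchanged if the infimum is restricted to policies that only sample a source with the largest log-likelihood ratio.
\end{corollary}

\begin{IEEEproof}
Under the uniform prior, let $n(\alpha)$ be the infimum of $\Exp N$ over such policies with $\Pro(\Delta\ne\bA)\le\alpha$. This function is finite, it is convex by randomization, and $n(\alpha)\ge\cB_{1/\alpha}(\one)-1\to\infty$ as $\alpha\to0$. So for small $\alpha$ it has a subgradient $-\lambda$ with $\lambda\ge\lambda_0$. A Bayes policy for this $\lambda$ follows the leader. If its error probability is $\alpha'$, then
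\[
\cB_\lambda(\one)\ge n(\alpha')+\lambda\alpha'\ge n(\alpha)+\lambda\alpha ,
\]
and \eqref{link} gives $K\cJ(\alpha,K)\ge n(\alpha)$. Conversely, random labeling and an idle period turn each policy in the definition of $n(\alpha)$ into a member of $\cC(\alpha,K)$ with $\Exp_AT=\Exp N/K$.
\end{IEEEproof}

\section{Examples}\label{sec:ex}

\emph{Location shifts.} If $f_0$ is an even density and $f_1$ is a translate of it, a reflection exchanges $f_0$ and $f_1$. This gives the symmetry in (S). For a Gaussian shift with one anomaly, \eqref{expansion} therefore holds for every $M\ge3$ and every signal strength. For logistic or Cauchy shifts, $L$ is also bounded. In these models, for every $M\ge3$ and every prior with full support, following the leader is exactly Bayes for all large $\lambda$.

\emph{Finite alphabets.} Any two distinct distributions with the same finite support satisfy (B) when $M$ is large enough. Theorem \ref{th:third}(i) then gives third-order optimality for any $\ell$. This includes arithmetic cases, such as binary observations with symmetric noise.

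\emph{Scale changes.} An increase in a Gaussian variance or in an exponential mean has an atomless likelihood ratio that is bounded below. For exponential observations with mean $1$ under $f_0$ and $2$ under $f_1$, we have $I=1-\log2$, $J=\log2-1/2$, $\chi=1$ and $\zeta=b=1/\mu=1/2$. Condition (B) becomes
\[
M-\ell+1>\frac{4\log2}{1-\log2}\,\ell\approx9.04\,\ell .
\]
With one anomaly, \eqref{expansion} and Corollary \ref{co:exact} thus hold for all $M\ge10$.

\section{Conclusions and extensions}\label{sec:con}

Under (S) or (B), we have determined the optimal expected time up to a vanishing term, including the cost of the search, and shown that an explicit policy attains it. With one anomaly and an atomless likelihood ratio that is bounded below, we have also identified the exactly optimal sampling rule at small error levels.

Several questions remain open. Theorem \ref{th:exact} gives neither a value for $\lambda_0$ nor the exact stopping boundary. For Gaussian shifts with $\ell\ge2$, we prove that the limiting loss is exponentially small in $M$, not that it is zero. Larger budgets, an unknown number of anomalies and heterogeneous sources, all of which are covered to first order in \cite{TF}, are not treated here. The last of these seems to need a new idea, since Lemma \ref{lem:key} uses the exchangeability of the sources.

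\appendices
\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}

\section{}\label{app:A}

This appendix contains three supporting lemmas. Let $\psi(s):=s$ for $s\le1$ and $\psi(s):=1+\log s$ for $s>1$, so that $\psi(s)\le\min\{s,2\sqrt s\}$.

\begin{lemma}\label{lem:Xi}
For $i\in A$, the variable $\Xi_i:=\sum_{j\notin A}\sum_{n=1}^{\tau_{ji}}(1+|L_j(n)|)$ satisfies $\Exp_A\Xi_i\le C\sum_{j\notin A}\psi(z_j/z_i)$, where $C$ does not depend on $z$.
\end{lemma}

\begin{IEEEproof}
Since $e^{-S_i}$ is a martingale with mean one, $\Pro_A(Y_i\le uz_i)\le u$ for $u\in(0,1]$. Given $Y_i$, the time $\tau_{ji}$ is $0$ if $Y_i>z_j$, and otherwise has mean at most $C(1+\log(z_j/Y_i))$. Integration gives $\Exp_A\tau_{ji}\le C\psi(z_j/z_i)$, and Wald's identity completes the proof.
\end{IEEEproof}

Let $\xi\in(0,1)$ have the law of $e^{S(\nu_-)}$ under $f_0$. Then $\Exp\log\xi=-J\mu$ and $\Exp\log^2\xi\le\mu\Exp^0L^2$. By a change of measure,
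\[
q:=1-\Exp\xi=\Pro^1(\nu_-=\infty)>0 .
\]
Let $\nu_+:=\min\{n\ge1:S(n)\ge0\}$ and $H:=S(\nu_+)$, so that $0<\Exp^1H<\infty$.

A measurable function $g$ on $(0,\infty)^d$ is \emph{moderate} if
\[
|g(z)|\le C\Big(1+\sum_j|\log z_j|\Big)\prod_j(1+z_j).
\]
For a moderate function $f$ of one variable, set
\[
Pf(t):=\Exp^0f(te^L),\qquad \kappa f(t):=\frac{f(t)-\Exp f(t\xi)}t .
\]
We call $f$ \emph{subharmonic} if $Pf\ge f$, and \emph{ladder-convex} if $\kappa f$ is nondecreasing. For several variables, these terms refer to each coordinate separately, and $P_k$ denotes $P$ acting on coordinate $k$.

\begin{lemma}\label{lem:ladder}
Let $f$ be moderate.
\begin{enumerate}
\item[(i)] $Pf(t)-f(t)=t\,\Exp^1[\kappa f(te^H)-\kappa f(t)]$. In particular, ladder-convex functions are subharmonic.
\item[(ii)] If $f$ is convex, then $\kappa f(t)=\Exp\int_\xi^1f'(ts)\,ds$, so $f$ is ladder-convex.
\item[(iii)] If $f(t)=\varphi(t)-(\log t)/J$, where $\varphi$ is nondecreasing and $c$-log-Lipschitz with $c(J+1/\mu)\le1$, then $f$ is ladder-convex.
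\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Write $d(t):=t\,\kappa f(t)$.

(i) Let $\Lambda$, $\Lambda_-$ and $\Lambda_+$ be the laws under $f_0$ of $L$, of $S(\nu_-)$, and of $S(\nu_+)$ on $\{\nu_+<\infty\}$. The Wiener--Hopf factorization \cite[Ch.~XII]{Feller} states that $\Lambda=\Lambda_-+\Lambda_+-\Lambda_+*\Lambda_-$. The function $x\mapsto f(te^x)$ is integrable against all four measures, and we obtain
\[
Pf(t)-f(t)=\Exp^0[d(te^H);\nu_+<\infty]-d(t).
\]
By a change of measure, the last expectation equals $\Exp^1[e^{-H}d(te^H)]=t\,\Exp^1\kappa f(te^H)$.

(ii) The formula is the fundamental theorem of calculus, and $f'$ is nondecreasing.

(iii) Here $d(t)=\varphi(t)-\Exp\varphi(t\xi)-\mu$. This function is locally Lipschitz, with $td'(t)\ge-c$ almost everywhere and $d(t)\le cJ\mu-\mu$. Hence $t^2(\kappa f)'(t)=td'(t)-d(t)\ge\mu-c(1+J\mu)\ge0$.
\end{IEEEproof}

The \emph{ladder chain} started from a vector $z$ is defined as follows. Set $z^{(0)}:=z$. Given $z^{(n)}$, let $y_n$ be its highest-ranked coordinate and $\check z^{(n)}$ the vector of the others. To obtain $z^{(n+1)}$, multiply $y_n$ by an independent copy of $\xi$. For a symmetric, moderate function $g$ of $d$ variables, we define a symmetric function of $d+1$ variables by
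\[
\cT g(z):=q\,\Exp\sum_{n\ge0}y_n\,g(\check z^{(n)}).
\]
Because $g$ is symmetric, the treatment of ties does not affect $\cT g$.

\begin{lemma}\label{lem:key}
Let $g$ be symmetric and moderate.
\begin{enumerate}
\item[(i)] For every $k\ge0$, the function $\cT^kg$ is moderate, and
\begin{equation}\label{rep}
\cT^kg(z)=\sum_{|A|=k}z^A\,\Exp_A\,g(\omega^A(z)).
\end{equation}
\item[(ii)] If $g$ is ladder-convex, then so is $\cT g$. More precisely, fix $w\in(0,\infty)^d$, run the ladder chain from $w$, and set $\kappa_n:=\kappa[g(\cdot,\check w^{(n)})]$. Then $f:=\cT g(\cdot,w)$ satisfies
\begin{equation}\label{key}
\kappa f(t)=q\,g(w)-q\,\Exp\sum_{n\ge0}y_n\big(\kappa_n(y_n)-\kappa_n(t)\big)^+ .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) Denote the right-hand side of \eqref{rep} by $\cT_kg$. We have $\omega_j\le z_j$ and $\log(z_j/\omega_j)\le\sum_{i\in A}\Xi_i$, so $\cT_k|g|$ is moderate by Lemma \ref{lem:Xi}. This justifies the rearrangements below.

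Call $z_i,\ z_i\xi_{i1},\ z_i\xi_{i1}\xi_{i2},\dots$ the \emph{points} of coordinate $i$, where the $\xi_{in}$ are independent copies of $\xi$. For a regular source, the points are distributed as the successive record minima of $z_ie^{S_i}$. For an anomalous source, $Y_i$ is the last record minimum. A change of measure at each descending ladder epoch gives, for $\phi\ge0$,
\[
z_i\,\Exp^1\phi(Y_i)=q\,\Exp\sum_{y\text{ a point of }i}y\,\phi(y).
\]
Thus $\cT_kg(z)$ is $q^k$ times the expectation of a sum over all choices of $k$ points from $k$ distinct coordinates. The summand is the product of the chosen points, multiplied by $g$ evaluated at the first points of the remaining coordinates that rank below all the chosen ones.

The sequence $y_0,y_1,\dots$ lists all points in decreasing rank, and $\check z^{(n)}$ consists of the first points of the other coordinates that rank below $y_n$. Group the choices by their highest point $y_n$. Given the chain up to step $n$, the other coordinates start afresh from $\check z^{(n)}$. Hence $\cT_kg=\cT(\cT_{k-1}g)$. Since $\cT_0g=g$, this proves \eqref{rep}.

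(ii) Fix $t$, and write $k(w):=\kappa[\cT g(\cdot,w)](t)$. We condition on the first step in the definition of $\cT g$. If $t\ge y_0=\max_jw_j$, then $\cT g(t,w)=qt\,g(w)+\Exp\,\cT g(t\xi,w)$, and so
\[
k(w)=q\,g(w).
\]
If $t<y_0$, then $\cT g(s,w)=qy_0\,g(s,\check w^{(0)})+\Exp\,\cT g(s,w^{(1)})$ for all $s\le t$, and so
\[
k(w)=qy_0\,\kappa_0(t)+\Exp\,k(w^{(1)}).
\]
Iterating up to $\bar n:=\min\{n:y_n\le t\}$ gives
\begin{equation}\label{iter}
k(w)=q\,\Exp\Big[\sum_{n<\bar n}y_n\kappa_n(t)+g(w^{(\bar n)})\Big].
\end{equation}
By the symmetry of $g$, we have $g(w^{(n)})=g(y_n,\check w^{(n)})$. The conditional mean of $g(w^{(n+1)})-g(w^{(n)})$ is therefore $-y_n\kappa_n(y_n)$, and
\begin{equation}\label{dynkin}
\Exp\,g(w^{(\bar n)})=g(w)-\Exp\sum_{n<\bar n}y_n\kappa_n(y_n).
\end{equation}
Both passages to the limit are justified by dominated convergence. Indeed, for fixed $t$ and $w$, every term up to step $\bar n$ is bounded by $C(1+\sum_j|\log w_j^{(\bar n)}|)$, and both this variable and $\bar n$ are square integrable.

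Substitute \eqref{dynkin} into \eqref{iter}. Since $\kappa_n$ is nondecreasing, $\kappa_n(y_n)-\kappa_n(t)$ is nonnegative for $n<\bar n$ and nonpositive for $n\ge\bar n$. This gives \eqref{key}, whose right-hand side is nondecreasing in $t$.
\end{IEEEproof}

\section{}\label{app:B}

Here we prove Theorem \ref{th:lower}. All policies take one observation per time instance. We set $T':=\min\{T,\lceil\log^3\lambda\rceil\}$ and $\cE:=\{\Delta=\bA,\ T'=T\}$.

\begin{lemma}\label{lem:reduce}
Fix $C_0$. Uniformly over all $z$ and all policies with $\cR_\lambda(z)\le C_0\log\lambda$, we have $\Pro(\cE^c)=O(\log^{-2}\lambda)$ and, with $Z=Z(T')$,
\begin{align}
\Pro(\Delta\ne\bA)&\ge\Exp\Big[\one_\cE\sum_{i\in\bA}|Z_{\bA^c}|/Z_i\Big],\label{err}\\
\cR_\lambda(z)&\ge\Exp\Big[T'+\sum_{i\in\bA}v\big(\lambda\rho(Z_{\bA^c})/Z_i\big)\Big]-o(1).\label{reduce}
\end{align}
\end{lemma}

\begin{IEEEproof}
The first claim follows from Markov's inequality. A change of measure gives
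\[
\Pro(\Delta\ne\bA,\ T'=T)=\Exp\Big[\one_\cE\sum_{A'\ne\bA}Z^{A'}/Z^{\bA}\Big].
\]
Keeping only the sets $A'$ that differ from $\bA$ by one exchange proves \eqref{err}.

Since $v(r)\le r$ and $\rho(w)\le|w|$, it remains to bound the terms in $v$ on $\cE^c$. The variable $O:=e(Z)/Z^{\bA}\ge1$ has mean $|\cP|$, so $\Exp\log^2O\le C$. Each term in $v$ is at most $C(\log\lambda+\log O)$. Their contribution on $\cE^c$ is thus at most $C\Pro(\cE^c)\log\lambda+C\Pro(\cE^c)^{1/2}=o(1)$.
\end{IEEEproof}

For $B\subseteq[M]$ with $|B|\le\ell$, and $w\in(0,\infty)^m$, set
\[
g_B(w;z_B):=(\ell-|B|)\,\bar v(\lambda\rho(w))+\sum_{i\in B}\Big\{v\Big(\frac{\lambda\rho(w)}{z_i}\Big)+\frac{\log z_i}I\Big\}-\frac1J\sum_j\log w_j .
\]
This function is symmetric in $w$ and log-Lipschitz in each $w_j$, uniformly in $\lambda$ and $z_B$. If $i\notin B$ and $\log z_i\in\mathbb G$, then
\begin{equation}\label{jump}
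g_{B\cup\{i\}}-g_B=h(\lambda\rho(w)/z_i).
\end{equation}
For $B\subseteq A\in\cP$, set
\[
\Gamma_{A,B}(z):=\Exp_A\,g_B\big(\omega^{A\setminus B}(z_{B^c});z_B\big),
\]
where the sources in $B$ are left out of the search. Set $\Gamma_{A,B}:=0$ if $B\not\subseteq A$, and
\[
F_B(z):=\sum_{A\in\cP}z^A\,\Gamma_{A,B}(z).
\]

\begin{lemma}\label{lem:sub}
For every $B\subseteq[M]$, the function $F_B$ is subharmonic.
\end{lemma}

\begin{IEEEproof}
We may assume $|B|\le\ell$. By Lemma \ref{lem:v}(i), $\Exp^1[v(re^{-L})+L/I]\ge v(r)$. After a change of measure, this says that $z_ig_B$ is subharmonic in $z_i$ for $i\in B$, and so the same holds for $F_B$.

For the other coordinates, \eqref{rep} gives
\[
F_B(z)=z^B\,\cT^{\ell-|B|}[g_B(\cdot\,;z_B)](z_{B^c}).
\]
If (S) does not hold, $g_B$ is ladder-convex by Lemma \ref{lem:ladder}(iii) with $c=\ell r_*\theta$. The claim then follows from Lemmas \ref{lem:key}(ii) and \ref{lem:ladder}(i).

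Suppose that (S) holds, so that $I=J$ and $\rho(w)=|w|$. Up to a constant, $g_\emptyset$ equals $(\log|w|-\sum_j\log w_j)/I$. This is convex in each coordinate, and the same lemmas apply. If $|B|=1$, we only need $g_B$ itself to be subharmonic. With $p:=w_k/|w|$, concavity and symmetry give
\begin{equation}\label{symm}
\Exp^0v\big(r(1-p+pe^L)\big)\ge(1-p)v(r)+p\,\Exp^1v(re^{-L})\ge v(r)-p .
\end{equation}
Since $P_k$ increases $-(\log w_k)/J$ by $1$, the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:lower}]
Fix $z$, and consider one policy for each $\lambda$. We may assume that $\cR_\lambda(z)\le(\ell/I)\log\lambda+O(1)$. Set
\[
\Phi(z):=\sum_{A\in\cP}z^A\Big(\frac1J\sum_{j\notin A}\log z_j-\frac1I\sum_{i\in A}\log z_i\Big).
\]
By Wald's identity, $\underline\cU_\lambda(z)=(F_\emptyset(z)+\Phi(z))/e(z)$, and \eqref{reduce} becomes
\begin{equation}\label{start}
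\cR_\lambda(z)\ge\Exp\,\Gamma_{\bA,\bA}(Z(T'))+\Phi(z)/e(z)-o(1).
\end{equation}

\emph{Step 1: the regular sources are sampled a bounded number of times.} We have $v(r)\ge(\log r)/I-C$. By \eqref{rho}, \eqref{reduce} and Wald's identity,
\[
\cR_\lambda(z)\ge\frac\ell I\log\lambda+\Big(1-\frac{\ell J}{mI}\Big)\Exp\sum_{j\notin\bA}N_j(T')-C .
\]
By \eqref{regime}, $\Exp_AN_j(T')=O(1)$ for $j\notin A$. Hence
\begin{equation}\label{tight}
\Exp_A\max_{n\le T'}|\log Z_j(n)|=O(1),\qquad j\notin A .
\end{equation}

\emph{Step 2: a telescoping inequality.} Let $B_n$ be the set of sources whose statistic has reached $\sqrt\lambda$ by time $n$. For large $\lambda$ we have $B_0=\emptyset$, and $B_n$ gains at most one element at a time. By Lemma \ref{lem:sub}, the increment $F_{B_{n-1}}(Z(n))-F_{B_{n-1}}(Z(n-1))$ has a nonnegative conditional mean under $\Pro_\emptyset$. Sum over $n\le T'$, and use that $Z(n)^A/z^A$ is the density of $\Pro_A$ with respect to $\Pro_\emptyset$ at time $n$. This gives
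\begin{equation}\label{tele}
\Exp\,\Gamma_{\bA,B_{T'}}(Z(T'))\ge\frac{F_\emptyset(z)}{e(z)}+\Exp\sum_{n\le T'}\big(\Gamma_{\bA,B_n}-\Gamma_{\bA,B_{n-1}}\big)(Z(n)).
\end{equation}
The sum has at most $M$ nonzero terms. It remains to show that its expectation is at least $-o(1)$, and that $B_{T'}$ may be replaced by $\bA$ on the left.

Fix $A\in\cP$. Under $\Pro_A$, the processes $Z_j$ and $Z_j/Z_i$ are positive martingales for $i\in A$ and $j\notin A$. In particular, $\Pro_A(B_{T'}\not\subseteq A)=O(\lambda^{-1/2})$. Up to time $T'$, all the $|\Gamma_{A,B}(Z(n))|$ are bounded by
\[
C\Big(\log\lambda+\max_{n\le T'}\sum_i|\log Z_i(n)|\Big),
\]
whose $L^2$ norm is $O(\log^3\lambda)$. So the event $\{B_{T'}\not\subseteq A\}$ contributes $o(1)$ to \eqref{start} and \eqref{tele}.

\emph{Step 3: the entry of an anomalous source.} Suppose that $B_{n-1}=B$ and $B_n=B\cup\{i\}\subseteq A$, and write $Z=Z(n)$. Construct $\omega:=\omega^{A\setminus B}(Z_{B^c})$ and $\omega':=\omega^{A\setminus B_n}(Z_{B_n^c})$ from the same auxiliary walks. Their coordinates differ only where $\tau_{ji}$ attains the maximum that defines $\tau_j$, so $\sum_j|\log(\omega_j/\omega_j')|\le\Xi_i$. By \eqref{jump} and Lemma \ref{lem:Xi},
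\[
(\Gamma_{A,B_n}-\Gamma_{A,B})(Z)\ge-C\lambda^{-1/2}|Z_{A^c}|+\widetilde\Exp\,h\big(\lambda\rho(\omega')/Z_i\big),
\]
where $\widetilde\Exp$ averages over the auxiliary walks. The first term has expectation $O(\lambda^{-1/2})$.

For the second term, three quantities are bounded in probability: the overshoot $\log(Z_i/\sqrt\lambda)$; each $\log Z_j$ with $j\notin A$, by \eqref{tight}; and each $\log(Z_j/\omega'_j)$, by Lemma \ref{lem:Xi} and the martingale property of the ratios. Since $\rho(\omega')\ge\min_j\omega_j'$, the argument of $h$ tends to infinity in probability. By Lemma \ref{lem:v}(ii), the second term has expectation at least $-o(1)$.

\emph{Step 4: the terminal value.} By \eqref{err}, $\Exp_A[\one_\cE|Z_{A^c}(T')|/Z_i(T')]=O((\log\lambda)/\lambda)$ for $i\in A$. Together with \eqref{tight} and $\Pro_A(\cE)\to1$, this shows that $\Pro_A(B_{T'}=A)\to1$. For $B\subseteq A$, \eqref{jump} and Lemma \ref{lem:Xi} give
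\[
(\Gamma_{A,A}-\Gamma_{A,B})(Z)\ge-C-C\sum_{i\in A,\,j\notin A}(Z_j/Z_i)^{1/2},
\]
and at time $T'$ the right-hand side is bounded in $L^2(\Pro_A)$. Therefore
\[
\Exp_A\Gamma_{A,A}(Z(T'))\ge\Exp_A\Gamma_{A,B_{T'}}(Z(T'))-o(1).
\]
Combining this with \eqref{start}, \eqref{tele} and Step 3 proves the theorem.
\end{IEEEproof}

If all the policies sample a given source $k$ first, we may retain the mean of the first increment in Step 2. For such policies the same proof gives
\begin{equation}\label{first}
e(z)\,\cR_\lambda(z)\ge P_kF_\emptyset(z)+\Phi(z)-o(1).
\end{equation}

\section{}\label{app:C}

Here we prove Theorem \ref{th:upper}. We allow $\lambda=\infty$, in which case no source is ever confirmed and sampling does not stop.

\begin{lemma}\label{lem:path}
Under $\Pro_A$, neither version of the ordering policy samples a source $j\notin A$ more than $\tau_j$ times. If $\lambda=\infty$, there is almost surely a finite time $\sigma$ with $N_j(\sigma)=\tau_j$ for all $j\notin A$.
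\end{lemma}

\begin{IEEEproof}
After $\tau_j$ observations, source $j$ ranks below all $\ell$ anomalous sources forever. This proves the first claim.

Let $\lambda=\infty$. The source of rank $\ell$ is always sampled, so some anomalous source has rank $\ell$ infinitely often, and its statistic tends to infinity. Along those times, $\ell$ statistics tend to infinity. Hence every anomalous source is sampled infinitely often.

Let $(Y_i,i)$ be the lowest-ranked of the pairs with $i\in A$. At some time $\sigma$, source $i$ is chosen while $Z_i(\sigma)=Y_i$. It then belongs to $D_\sigma$, and the other anomalous sources rank above it. So all regular sources rank below $(Y_i,i)$, which means that $N_j(\sigma)\ge\tau_j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:upper}]
Fix $A$, and set $\Xi:=\sum_{i\in A}\Xi_i$ and $r_i(n):=\lambda|Z_{A^c}(n)|/Z_i(n)$ for $i\in A$.

The sum $|Z_{D_n^c}(n)|$ is nonincreasing in $n$, because the sources outside $D_n$ are not sampled. Hence $N_i(T)\le\nu_i$ for $i\in A$, where $\nu_i$ is the first passage time of $z_ie^{S_i}$ to $\lambda|z|/r_*$. So $N\le\Xi+\sum_{i\in A}\nu_i$ is integrable.

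Almost surely, for all large $\lambda$ the policy agrees with its $\lambda=\infty$ version up to time $\sigma$, and afterwards it samples only anomalous sources. In the parallel version this gives $T\le\sigma+\max_i\nu_i$. Since $\nu_i/\log\lambda\to1/I$ almost surely and in $L^1$, and $T\le N$, the claim about $\Exp T$ follows by uniform integrability.

On $\{\Delta=A\}$ we have $r_i(T)\le r_*$, and so $v(r_i(T))=r_i(T)$. On that event,
\[
\lambda\sum_{A'\ne A}\frac{Z(T)^{A'}}{Z(T)^A}\le\lambda\Big\{\prod_{i\in A}\Big(1+\frac{r_i(T)}\lambda\Big)-1\Big\}\le\sum_{i\in A}v(r_i(T))+\frac C\lambda .
\]
A change of measure now gives $\Pro(\Delta\ne\bA)=O(1/\lambda)$ and
\begin{equation}\label{up}
\cR_\lambda(z)\le\Exp\Big[N+\sum_{i\in\bA}v(r_i(T))\Big]+\frac C\lambda .
\end{equation}
Writing $v=\bar v+h$ and using Wald's identity, we find that the expectation of the bracket under $\Pro_A$ equals
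\[
\Exp_A\Big[\sum_{j\notin A}N_j(T)+\sum_{i\in A}\bar v\big(\lambda|Z_{A^c}(T)|/z_i\big)\Big]+\sum_{i\in A}\Exp_Ah(r_i(T)).
\]
The first integrand differs from the one in $\cU_\lambda(z)$ by at most $C\Xi$, and almost surely the two coincide for large $\lambda$. By dominated convergence, it remains to show that $\Exp_Ah(r_i(T))\to0$.

Process the observations of each time instance one by one, with the anomalous sources first. Source $i$ is sampled only when it is unconfirmed. Then $r_i>r_*$, because $|Z_{D_n^c}(n)|\le|Z_{A^c}(n)|$. By Lemma \ref{lem:v}, such an observation lowers both $v(r_i)$ and $\bar v(r_i)$ by $1$ in conditional mean. The resulting increment of $h(r_i)$ has conditional mean zero and size at most $2r_*|L|$, so these increments contribute nothing in expectation.

The other increments of $h(r_i)$ come from the regular sources, and their total size is at most $2r_*\Xi$. For large $\lambda$ they all occur by time $\sigma$, and $\min_{n\le\sigma}r_i(n)\to\infty$. So their sum tends to $0$ almost surely, and hence in mean. Since also $h(r_i(0))\to0$, the proof is complete.
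\end{IEEEproof}

Applying the same decomposition of the increments directly to $N_i+v(r_i)$ in \eqref{up} gives, for all $z$ and $\lambda\ge1$,
\begin{equation}\label{unif}
\cB_\lambda(z)\le\Exp\sum_{i\in\bA}v\big(\lambda|z_{\bA^c}|/z_i\big)+C\,\Exp\,\Xi+C/\lambda ,
\end{equation}
where $C$ does not depend on $z$.

\section{}\label{app:D}

Here we prove Theorem \ref{th:exact}. We have $\ell=1$ and $e(z)=|z|$, and every $z$ is admissible. Let $e_i$ be the $i$th unit vector, and set
\[
G(w):=\frac1I\log\rho(w)-\frac1J\sum_j\log w_j,\qquad U:=\cT G+\Phi,\qquad U_k:=P_k\cT G+\Phi .
\]
Then $F_\emptyset=\bar v(\lambda)|z|+\cT G$, and $U$ is symmetric. Since $P_k\Phi=\Phi-|z|$, we also have $U_k=|z|+P_kU$.

\begin{lemma}\label{lem:strict}
\begin{enumerate}
\item[(i)] $U_k(z)=U(z)$ if $k$ is a leader, and $U_k(z)>U(z)$ otherwise.
\item[(ii)] If $1$ and $k\ne1$ are both leaders at $z$, there is a $c>0$ such that $U_k(z+se_1)\ge U(z+se_1)+cs$ for all small $s>0$.
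\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In each coordinate, $G$ is strongly convex on compact intervals. Under (S), its second derivative is $(w_k^{-2}-|w|^{-2})/I$, which is positive because $m\ge2$. Otherwise $\theta/I<1/J$, and $G+(1/J-\theta/I)\sum_j\log w_j$ is a maximum of convex functions.

Apply \eqref{key} with $g=G$, $w=z_{-k}$ and $t=z_k$. Its right-hand side is constant for $t\ge y_0=\max_{j\ne k}z_j$. So Lemma \ref{lem:ladder}(i) gives $U_k=U$ when $k$ is a leader. For $t<y_0$, every term of \eqref{key} makes a nonnegative contribution to $U_k-U$. Keeping only the term $n=0$, we obtain
\[
U_k(z)-U(z)\ge q\,t\,y_0\,\Exp^1\big[\kappa_0(\min\{te^H,y_0\})-\kappa_0(t)\big].
\]
By Lemma \ref{lem:ladder}(ii), the difference quotients of $\kappa_0$ are bounded below by a positive constant on compact intervals. Also, $\kappa_0$ does not depend on $y_0$, and $\Pro^1(H>0)>0$. Both remaining claims follow.
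\end{IEEEproof}

For a policy, let $a_j:=\Exp_{\{j\}}N+\lambda\Pro_{\{j\}}(\Delta\ne\{j\})-\bar v(\lambda)$. Let $V_\lambda(z)$ be the infimum of $\sum_jz_ja_j$ over all policies, and let $V_{k,\lambda}(z)$ be the infimum over those that sample $k$ first. Both functions are concave, and $V_\lambda\le V_{k,\lambda}\le V_\lambda+|z|$. By Theorems \ref{th:lower} and \ref{th:upper}, they are pointwise bounded along any sequence $\lambda\to\infty$. Hence they are equi-Lipschitz on compact sets \cite[Theorem 10.6]{Rock}. By the same theorems and \eqref{first}, if $\lambda\to\infty$ and $z^\lambda\to z\in(0,\infty)^M$, then
\begin{equation}\label{limits}
\liminf V_{k,\lambda}(z^\lambda)\ge U_k(z),\qquad V_\lambda(z^\lambda)\to U(z)\ \text{ if }\eta(z)=0 .
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{th:exact}]
Suppose that (i) fails. After relabeling and rescaling, there are a source $k$, a sequence $\lambda\to\infty$ and states $z^\lambda\in\cG_b$ with $z^\lambda_{(2)}=1$, such that $1$ is a leader, $z_k^\lambda<z_1^\lambda$, and some Bayes policy for $z^\lambda$ samples $k$ first. Along a subsequence, one of three cases occurs.

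\emph{Case 1: $z^\lambda\to z$ with $z_k<z_1$.} We have $\eta(z)=0$ by Proposition \ref{pr:eta}. Since $V_{k,\lambda}(z^\lambda)=V_\lambda(z^\lambda)$, \eqref{limits} gives $U_k(z)\le U(z)$. This contradicts Lemma \ref{lem:strict}(i).

\emph{Case 2: $z^\lambda\to z$ with $z_k=z_1=1$.} Let $a$ be the vector associated with the Bayes policy. Exchanging the labels $1$ and $k$ in that policy exchanges $a_1$ and $a_k$ and leaves the other entries unchanged. By optimality, $(z_1^\lambda-z_k^\lambda)(a_1-a_k)\le0$, so $a_1\le a_k$. Using the same policy at two nearby priors, we get, for small $s>0$,
\[
V_{k,\lambda}(z^\lambda+se_1)+V_{k,\lambda}(z^\lambda-se_k)\le2V_\lambda(z^\lambda)+s(a_1-a_k)\le2V_\lambda(z^\lambda).
\]
By \eqref{limits}, $U_k(z+se_1)+U_k(z-se_k)\le2U(z)=2U_k(z)$. By Lemma \ref{lem:strict} and the symmetry of $U$,
\[
U_k(z+se_1)\ge U(z+se_1)+cs=U(z+se_k)+cs=U_k(z+se_k)+cs .
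\]
Hence, for all small $s>0$,
\begin{equation}\label{kink}
U_k(z+se_k)+U_k(z-se_k)-2U_k(z)\le-cs .
\end{equation}

Let $u(t)$ be the value of $U$ when $z_k$ is replaced by $t$. By \eqref{limits}, $u$ is concave on any interval on which $\eta$ vanishes. Under (S), this is all of $(0,\infty)$. Under (B), choose $b'<b$ for which (B) still holds. For $t>b'$ the state lies in $\cG_{b'}$, so $u$ is concave on $(b',\infty)$. This interval contains $te^L$ for all $t$ near $1$.

In either case $u$ has at most countably many points of non-differentiability on the interval, and $e^L$ almost surely avoids them. By monotone convergence of the difference quotients, $t\mapsto\Exp^0u(te^L)$ is differentiable at $t=1$. Since $U_k=|z|+P_kU$, this contradicts \eqref{kink}.

\emph{Case 3: $z_1^\lambda\to\infty$.} Write $z=z^\lambda$ and $\pi_j:=z_j/|z|$, so that $\pi_1\to1$. By Lemma \ref{lem:Xi}, $\Exp\,\Xi\le C\sum_{i\ne j}(\pi_i\pi_j)^{1/2}\to0$. So \eqref{unif} gives
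\begin{equation}\label{high}
\cB_\lambda(z)\le\sum_j\pi_j\,v\big(\lambda|z_{-j}|/z_j\big)+o(1).
\end{equation}
This is $O(\log\lambda)$, so Lemma \ref{lem:reduce} applies to the Bayes policy.

By Lemma \ref{lem:sub} with $B=\{j\}$, the process $n+v(\lambda\rho(Z_{-j}(n))/Z_j(n))$ is a submartingale under $\Pro_{\{j\}}$. For $j=1$, the mean of its first increment is at least a positive constant $c$. Under (S), this follows from \eqref{symm}, with $c=1-1/(1+(m-1)b)$. Otherwise, the log-Lipschitz bounds give $c=1-r_*\theta\,\Exp^0L^-$. To see that this is positive, use the duality relation $1/\mu=\Pro^0(\nu_+=\infty)$ \cite[Ch.~XII]{Feller}:
\[
1/\mu=\Exp^1[1-e^{-H}]\ge\Exp^1(1-e^{-L})^+=\Exp^0(e^L-1)^+>\Exp^0L^+ .
\]
Thus $\Exp^0L^-=J+\Exp^0L^+<J+1/\mu=1/(r_*\theta)$. By \eqref{reduce},
\[
\cB_\lambda(z)\ge\sum_j\pi_j\,v\big(\lambda\rho(z_{-j})/z_j\big)+c\,\pi_1-o(1).
\]
Since $z\in\cG_b$, we have $\rho(z_{-1})=|z_{-1}|$. For $j\ne1$,
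\[
\pi_j\log\frac{|z_{-j}|}{\rho(z_{-j})}\le\frac1{z_1}\log\frac{Mz_1}b\to0 .
\]
So the lower bound exceeds the right-hand side of \eqref{high} by $c-o(1)$, a contradiction. This proves (i).

Part (ii) follows from (i) and the invariance of $\cG_b$ in Proposition \ref{pr:eta}(ii).

For the last claim, fix a prior $z$ and work under $\Pro_{\{i\}}$. As long as only leaders are sampled, $Z_{(2)}\le z_{(2)}$, and no regular source is sampled after it first falls below $Y_i$. So $Z_{(M)}/Z_{(2)}$ is bounded below by a positive random variable that depends only on the walks. Given $\epsilon>0$, choose $b$ so that this variable exceeds $b$ with probability at least $1-\epsilon$. On that event, by (i), a Bayes policy with $\lambda\ge\lambda_0(b)$ stays in $\cG_b$ and samples only leaders.
\end{IEEEproof}

\end{document}
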